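\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\RR{\mathbb{R}}

\begin{document}

\title{When does temporary exclusion increase self-selection?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large population repeatedly competes for awards, and rejected applicants are banned for a number of periods. Azrieli (2024) showed that a one-period ban raises the quality cutoff for applying once the prize is large enough. We determine the effect of a ban of any length at every prize. A steady state equilibrium always exists. It is unique if quality and evaluation noise have increasing hazard rates, and each of these two conditions is necessary for uniqueness to be guaranteed. If the two densities are log-concave, then there is a single critical prize: exclusion increases self-selection above it and reduces self-selection below it. Neither log-concavity assumption can be weakened to an increasing hazard rate.
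\end{abstract}

\newpage

\section{Introduction}\label{sec-introduction}

A funding agency that is flooded with proposals can make rejected applicants wait before they try again. The hope is that researchers with weak ideas will hold back rather than risk a ban. But a ban also takes competitors out of the pool, which makes a weak proposal more likely to win. An agency that considers such a rule needs to know which of the two effects is stronger at the prize it actually offers.

\citet{azrieli2024} introduced a model of this trade-off. He proved that a steady state equilibrium exists when the prize exceeds an explicit bound. For one-period bans he also proved that it is unique when the prize exceeds a second bound and the quality density is log-concave, and that exclusion raises the entry cutoff for all sufficiently large prizes. The last result comes from letting the prize go to infinity. It does not say what happens at a given prize, and it allows the comparison to change direction many times.

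In this paper we solve the same model for all prizes and all ban lengths. Theorem \ref{thm-existence} shows that existence and the characterization of equilibria need no restriction on the prize. This is the easy step, and it reduces the remaining questions to the shape of one function of the cutoff.

We then suppose that reviewers observe quality plus noise. Theorem \ref{thm-unique} identifies a dividing value of the prize. Above it the equilibrium is unique if \emph{quality} has an increasing hazard rate, and below it the equilibrium is unique if the \emph{noise} has an increasing hazard rate. Proposition \ref{prop-multiple} gives the converses. Multiple equilibria are possible at every prize other than the dividing one, and every distribution that violates the relevant hazard rate condition produces them in some environment.

Our main result is Theorem \ref{thm-threshold}. If the quality and noise densities are log-concave, then there is a critical prize $V^*\in(0,\infty)$, determined by one scalar equation, such that exclusion raises the entry cutoff when the prize is above $V^*$ and lowers it when the prize is below $V^*$. This covers, for example, normal and logistic distributions with any variances. Exclusion reduces the number of applications at every prize, but below $V^*$ it does so at the price of stochastically worse winners (Proposition \ref{prop-outcomes}). The threshold property does not follow from uniqueness: if either log-concavity assumption is weakened to an increasing hazard rate, then exclusion can raise the cutoff at one prize and lower it at a larger one (Proposition \ref{prop-reversal}).

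\subsection{Literature review}\label{subsec-literature}

The model, the equilibrium concept and the two opposing effects of exclusion are all due to \citet{azrieli2024}. Our Theorem \ref{thm-existence} strengthens his Theorems 1 and 2, and our Theorem \ref{thm-unique} strengthens his Proposition 2. Our Theorem \ref{thm-threshold} replaces the limit statement of his Corollary 2 by a complete comparison. That corollary needs no distributional assumptions, while Proposition \ref{prop-reversal} shows that the complete comparison does.

The benchmark without exclusion is essentially the fixed-budget case of \citet{adda2024}. That paper and \citet{ottaviani2020} link the hazard rate of quality to equilibrium multiplicity in a static contest whose budget responds to applications. Here the budget is fixed, the feedback works through eligibility, and the hazard rate of the noise matters as well. The success functions we use are axiomatized by \citet{chambers2024}. \citet{barilla2026} find that stationary market-clearing cutoffs can be robustly multiple in large dynamic matching markets. Linking decisions over time to elicit private information is the subject of \citet{jackson2007} and \citet{frankel2016}, among others.

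On the technical side, we use standard properties of log-concave densities \citep{bagnoli2005} and the classical method of comparing integrals by counting sign changes \citep{karlin1963}.

\section{Preliminaries}\label{sec-preliminaries}

\subsection{Environment}

There is a unit mass of researchers with discount factor $\delta\in(0,1)$. In every period each of them privately draws a quality $q$, independently of the past, from a cdf $F$ with a continuous and positive density $f$ on $\RR$. An application pays $V>0$ if funded and $-C<0$ if rejected, and not applying pays zero. We write $c=C/V$. The agency can fund a mass $k\in(0,1)$ per period, and $Q^*=F^{-1}(1-k)$.

Applications are described by a measurable function $\phi$ with $0\le\phi\le f$, whose volume is $|\phi|=\int\phi$. Quality $q$ is funded with probability $W(q,\phi)$. As in \citet{azrieli2024}, we assume the following.

\medskip
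\noindent\textbf{A1} $W$ is continuous, with the $L^1$ distance on $\phi$.

\noindent\textbf{A2} $W(\cdot,\phi)\equiv1$ if $|\phi|\le k$, and $\int\phi(q)W(q,\phi)dq=k$ otherwise.

\noindent\textbf{A3} If $|\phi|>k$ then $W(\cdot,\phi)$ increases strictly from $0$ to $1$.

\noindent\textbf{A4} $W(q,\phi)$ weakly falls when $\phi$ rises pointwise.
\medskip

For a cutoff $Q\in[-\infty,\infty]$ we let $f^Q=f\cdot\mathbf 1_{[Q,\infty)}$ and $p=p(Q)=1-F(Q)$.

\subsection{Noisy review}\label{subsec-review}

Let $G$ be a cdf with a continuous and positive density $g$ on $\RR$. Suppose that reviewers see quality plus noise drawn from $G$ and fund the applications whose signal exceeds a bar $\bar s(\phi)$ that exhausts the budget. Then $W(q,\phi)=1-G(\bar s(\phi)-q)$ whenever $|\phi|>k$. Such a $W$ is called a \emph{Random Evaluation Function (REF)}, and it satisfies \textbf{A1--A4} \citep[Section 2.3]{azrieli2024}.

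We say that $F$ has an \emph{increasing hazard rate (IHR)} if $f/(1-F)$ is nondecreasing, and similarly for $G$. If $g$ is log-concave then it is bounded, $G$ has an IHR, and $g/G$ is nonincreasing \citep{bagnoli2005}.

\section{Benchmark without exclusion}\label{sec-benchmark}

Without exclusion, the applicant at the cutoff $Q<Q^*$ is rejected with probability $L_0(Q)=1-W(Q,f^Q)$. She is indifferent about applying when $c$ equals
$$c_0(Q):=\frac{1}{L_0(Q)}-1.$$
By Proposition 1 of \citet{azrieli2024} and its proof, $c_0$ is a continuous increasing bijection from $(-\infty,Q^*)$ onto $(0,\infty)$, and the unique equilibrium cutoff is $Q_0=c_0^{-1}(c)$.

\section{Equilibrium with exclusion}\label{sec-exclusion}

Now suppose that a rejected applicant must sit out the next $t\ge1$ periods. Put
$$D=\delta+\dots+\delta^t\in(0,t),\qquad \beta=\frac1{1+tk},\qquad c^*=k(t-D).$$

\subsection{Best response}

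\begin{lemma}\label{lemma-br}
Suppose that the competition is $\phi$ in every period. If $|\phi|\le k$ then it is optimal to always apply. If $|\phi|>k$ then the optimal strategy is given by a unique cutoff, which is finite. A number $Q$ is this cutoff if and only if
\begin{equation}\label{eq-br}
c=\frac{1-L-Dp(L-\rho)}{L},
\end{equation}
where $L=1-W(Q,\phi)$ and $\rho=\frac1p\int_Q^\infty f(q)(1-W(q,\phi))dq$.
\end{lemma}

\begin{proof}
The first claim follows from \textbf{A2}, so let $|\phi|>k$. Write the value of an eligible researcher as $u/(1-\delta)$, where $u\ge0$. A ban lowers her continuation value by $Du$, so the Bellman equation is
$$u=\int f(q)\max\big\{0,\;V-(1-W(q,\phi))(V+C+Du)\big\}dq .$$
The right-hand side is continuous, positive and nonincreasing in $u\ge 0$, so there is exactly one solution. By \textbf{A3}, she applies above the unique $Q$ at which $V+C+Du=V/L$, and the Bellman equation then reads $u=Vp(L-\rho)/L$. Eliminating $u$ gives (\ref{eq-br}).

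Conversely, let $Q$ satisfy (\ref{eq-br}) and set $u=Vp(L-\rho)/L$. This is positive, because $\rho<L$ by \textbf{A3}. By (\ref{eq-br}) we have $V+C+Du=V/L$. Hence $u$ solves the Bellman equation and $Q$ is the optimal cutoff.
\end{proof}

\subsection{Steady states}

Suppose that everyone uses the cutoff $Q$. If $Q\ge Q^*$ then nobody is rejected in the steady state, and applications are $\phi_t^Q=f^Q$. If $Q<Q^*$ then the eligible share $\alpha$ solves $\alpha=1-t(\alpha p-k)$, so
$$\phi^Q_t=\frac{1+tk}{1+tp}\,f^Q ,\qquad |\phi_t^Q|>k.$$
In the latter case the rejection probabilities of the marginal applicant and of the average applicant are
$$L_t(Q)=1-W(Q,\phi_t^Q),\qquad \rho_t(Q)=1-\frac{k}{|\phi_t^Q|}=\beta\Big(1-\frac kp\Big).$$
The average rejection probability in the benchmark is $\rho_0(Q)=1-k/p$.

\subsection{Equilibrium}

\begin{definition}
A cutoff $Q$ is a \emph{steady state equilibrium} if it is the best response to $\phi_t^Q$.
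\end{definition}

For $Q<Q^*$ define
$$c_t(Q):=\frac{1-L_t-Dp(L_t-\rho_t)}{L_t}=\frac{1+D\beta(p-k)}{L_t}-1-Dp .$$

\begin{theorem}\label{thm-existence}
A steady state equilibrium exists for all $V,C,k,\delta$ and $t$. The equilibria are exactly the solutions $Q\in(-\infty,Q^*)$ of $c_t(Q)=c$, or equivalently of
\begin{equation}\label{eq-eq}
L_t(Q)=\beta+\beta\,\frac{c^*-c}{1+c+Dp}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma-br}, the best response to $\phi_t^Q$ is $-\infty$ if $Q\ge Q^*$ and is finite if $Q=-\infty$. So every equilibrium lies in $(-\infty,Q^*)$, and there (\ref{eq-br}) is the equation $c_t(Q)=c$. Solving for $L_t$ gives (\ref{eq-eq}).

The function $c_t$ is continuous by \textbf{A1}. As $Q\uparrow Q^*$ we have $L_t\to0$ by \textbf{A1} and \textbf{A2}. For any fixed $q$, \textbf{A1} and \textbf{A3} give $\limsup_{Q\downarrow-\infty}W(Q,\phi^Q_t)\le W(q,\phi_t^{-\infty})$. The right-hand side vanishes as $q\downarrow-\infty$, so $L_t\to1$ as $Q\downarrow-\infty$. Therefore
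\begin{equation}\label{eq-limits}
\lim_{Q\downarrow-\infty}c_t(Q)=-D\big(1-\beta(1-k)\big)<0,\qquad \lim_{Q\uparrow Q^*}c_t(Q)=+\infty,
\end{equation}
and $c_t$ takes every positive value.
\end{proof}

Equation (\ref{eq-eq}) is a rearrangement of the condition in Theorem 2 of \citet{azrieli2024}, which assumes $V/C\ge(1-k)/((t+1)k)$. That assumption makes the researcher's payoff positive. The proof of Lemma \ref{lemma-br} shows that positivity is automatic.

\subsection{Uniqueness}\label{subsec-unique}

From here on $W$ is an REF. Given $Q$, let $\eta(y)=f(Q+y)/p$, $y\ge0$, be the density of an applicant's quality in excess of the cutoff, and let $h=\eta(0)$ be the hazard rate of $F$ at $Q$. If the bar is $Q+z$, then the marginal applicant is rejected with probability $L=G(z)$. We also use
$$\rho(Q,z)=\int_0^\infty\!\eta(y)G(z-y)dy,\qquad a=\int_0^\infty\!\eta(y)g(z-y)dy,$$
$$m=L-\rho>0,\qquad \lambda=g(z)/G(z).$$
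For $i\in\{0,t\}$, market clearing says that $L_i=G(z_i)$, where $z_i(Q)$ solves $\rho(Q,z_i)=\rho_i(Q)$. In particular $z_t<z_0$. If $F$ has an IHR then excess quality is stochastically decreasing in $Q$, so $\rho(Q,z)$ is nondecreasing in $Q$.

Suppose that $f$ is bounded, or that $g$ is bounded on every half-line $(-\infty,z]$. The latter holds if $G$ has an IHR. Then $\rho$ is continuously differentiable, with $\rho_z=a$ and $\rho_Q=a-hm$. Since $\rho_t'=-h(\beta-\rho_t)$, implicit differentiation gives $z_t'=-1-h(\beta-L)/a$. Hence, with all terms evaluated at $z_t$,
\begin{equation}\label{eq-E}
E_t:=-\frac{L_t'}{L_t}=\lambda\Big(1+\frac{h(\beta-L)}{a}\Big).
\end{equation}
Writing $Y=1+c_t+Dp=(1+Dp\rho)/L$, we obtain
\begin{equation}\label{eq-slope}
c_t'=YE_t-\frac{Dph(\beta-L)}{L}=Y\lambda+\frac{h(\beta-L)}{L}\Big(\frac{Yg(z_t)}{a}-Dp\Big).
\end{equation}
Likewise $c_0'=E_0/L_0$, where $E_0$ is given by (\ref{eq-E}) at $z_0$ with $1$ in place of $\beta$.

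\begin{theorem}\label{thm-unique}
The steady state equilibrium is unique in each of the following cases:\\
(i) $c<c^*$ and $F$ has an IHR;\\
(ii) $c>c^*$ and $G$ has an IHR;\\
(iii) $c=c^*$.\\
In particular, if $F$ and $G$ both have an IHR then it is unique for all $V,C,k,\delta$ and $t$.
\end{theorem}

\begin{proof}
(i) Since $\rho(Q,z)$ is nondecreasing in $Q$ and $\rho_t$ is strictly decreasing, $z_t$ and $L_t$ are strictly decreasing. The right-hand side of (\ref{eq-eq}) increases in $Q$.

(ii) The IHR of $G$ gives $a\le g(z_t)(1-\rho)/(1-L)$. At an equilibrium $Y(1-L)=c+Dp(1-\rho)$, and therefore
\begin{equation}\label{eq-bracket}
Yg(z_t)/a>Dp .
\end{equation}
By (\ref{eq-eq}) we also have $L<\beta$. So (\ref{eq-slope}) is positive at every solution of $c_t(Q)=c$, and there is only one solution.

(iii) By (\ref{eq-eq}), an equilibrium has $z_t=z:=G^{-1}(\beta)$. Market clearing then reads $\int f(q)\max\{0,\beta-G(Q+z-q)\}dq=\beta k$, and the integral is strictly decreasing in $Q$.
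\end{proof}

The value $c^*$ has a simple meaning. A marginal applicant who stays out frees a grant with probability $1-L$, but she also avoids a ban with probability $L$ and so adds to future competition. The derivative of the bar $Q+z_t$ is $h(L-\beta)/a$. By (\ref{eq-eq}), more self-selection thus raises the equilibrium bar when $c<c^*$ and lowers it when $c>c^*$.

Proposition 2 of \citet{azrieli2024} is the case $t=1$, $c\le c^*$ and $f$ log-concave, and our proof of (i) compares the two sides of the equilibrium condition as his does. The next result shows that none of the hypotheses of Theorem \ref{thm-unique} can be relaxed. Proofs omitted from the text are in Appendix \ref{sec-proofs}.

\begin{proposition}\label{prop-multiple}
There are at least three steady state equilibria in each of the following situations:\\
(i) for any $k,\delta,t$ and any $c\ne c^*$, with suitable $F$ and $G$;\\
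(ii) for any $F$ without an IHR, with a suitable normal $G$ and suitable parameters satisfying $c<c^*$;\\
(iii) for any $G$ without an IHR, with a suitable $F$ and suitable parameters satisfying $c>c^*$.
\end{proposition}

\section{Comparison with benchmark}\label{sec-comparison}

When the equilibrium is unique we denote it by $Q_t$. By (\ref{eq-limits}), $c_t$ is then below $c$ to the left of $Q_t$ and above $c$ to the right. So $Q_t-Q_0$ has the sign of $c_0(Q_0)-c_t(Q_0)$, and we need to study
\begin{equation}\label{eq-diff}
c_t-c_0=\frac{1}{L_t}\Big[\Big(1-\frac{L_t}{L_0}\Big)-Dp(L_t-\rho_t)\Big].
\end{equation}
The first term in the brackets is the relief from competition that exclusion gives to the marginal applicant. The second is the deterrent effect of the ban.

\begin{theorem}\label{thm-threshold}
Suppose that $f$ and $g$ are log-concave, and fix any $C,k,\delta$ and $t$. The equation
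$$1-\frac{L_t(Q)}{L_0(Q)}=Dp(Q)\big(L_t(Q)-\rho_t(Q)\big)$$
has exactly one solution $\hat Q\in(-\infty,Q^*)$. Let $V^*=C/c_0(\hat Q)\in(0,\infty)$. Then
$$Q_t>Q_0\ \text{ if } V>V^*,\qquad Q_t=Q_0\ \text{ if } V=V^*,\qquad Q_t<Q_0\ \text{ if } V<V^*.$$
Moreover, $V^*$ is strictly decreasing in $\delta$.
\end{theorem}

The theorem rests on the following lemma.

\begin{lemma}\label{lemma-crossing}
Suppose that $f$ and $g$ are log-concave.\\
(i) If $c_t(Q)=c_0(Q)$ then $c_t'(Q)>c_0'(Q)$.\\
(ii) $c_t(Q)>c_0(Q)$ for all $Q$ close enough to $Q^*$.
\end{lemma}

The proof of (i) tracks the elasticity of the marginal rejection probability with respect to the average one as the bar moves. If this elasticity is no larger at $z_0$ than at $z_t$, the conclusion follows from concavity. Log-concavity does not guarantee this, however. In the other case we use the fact that a crossing occurs at a value of $D$ below $t$, together with an inequality for convolutions of log-concave densities (Lemma \ref{lemma-key}).

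\begin{proof}[Proof of Theorem \ref{thm-threshold}]
The equilibrium is unique by Theorem \ref{thm-unique}. The difference $c_t-c_0$ is negative for low $Q$ by (\ref{eq-limits}). By Lemma \ref{lemma-crossing} it is positive near $Q^*$ and has a positive derivative at each zero. Hence it has exactly one zero $\hat Q$, and it is negative before $\hat Q$ and positive after. Since $c_0$ is increasing, $Q_0<\hat Q$ if $V>V^*$ and $Q_0>\hat Q$ if $V<V^*$. This gives the comparison. Finally, $L_0$, $L_t$ and $\rho_t$ do not depend on $\delta$. So a higher $\delta$ strictly lowers (\ref{eq-diff}) at every $Q$, which raises $\hat Q$ and lowers $V^*$.
\end{proof}

We can now describe the effect of exclusion on applications and on winners at every prize. Researchers' total payoff per period is $kV-(|\phi|-k)C$, so they gain exactly when the volume falls.

\begin{proposition}\label{prop-outcomes}
(i) If $F$ has an IHR then, for every $V$, each steady state equilibrium has strictly fewer applications than the benchmark.\\
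(ii) If $f$ and $g$ are log-concave, then the quality of winners in the benchmark first-order stochastically dominates the quality of winners with exclusion if and only if $V\le V^*$.
\end{proposition}

Thus, in the log-concave case a ban always lightens the reviewing load, but a fall in applications is not evidence of more self-selection. Below $V^*$ it comes entirely from ineligibility, while eligible researchers become less selective.

Increasing hazard rates were enough for uniqueness. They are not enough for the threshold property.

\begin{proposition}\label{prop-reversal}
There is a model in which $f$ is log-concave and $G$ has an IHR, and another in which $g$ is log-concave and $F$ has an IHR, with the following property. For some prizes $V<V'$, we have $Q_t>Q_0$ at $V$ and $Q_t<Q_0$ at $V'$.
\end{proposition}

\section{Discussion}\label{sec-discussion}

The proofs of Theorems \ref{thm-existence}--\ref{thm-threshold} use the ban only through two numbers $0<D<t$. They therefore also cover bans of random length $T$ with a finite positive mean, with $t$ the mean of $T$ and $D$ the mean of $\delta+\dots+\delta^T$. An example is a one-period ban imposed with some probability.

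We have restricted attention to bans triggered by rejection and to identical researchers. \citet{azrieli2024} also considers bans triggered by a low review score and populations with persistent types, and we do not know whether a single critical prize exists in those models. We also leave open which history-dependent policy is best for the agency, and whether play converges to the steady state.

\appendix

\section{Missing proofs}\label{sec-proofs}

\noindent\textbf{Proof of Proposition \ref{prop-multiple}}

By (\ref{eq-limits}), it suffices in each case to produce an equilibrium at which $c_t'<0$.

We use the following fact. The value of a bounded, continuous and positive density at a point $x_0$ can be changed to any positive number, within the same class of densities, while preserving its integrals against finitely many locally bounded functions. To see this, include the constant $1$ among the functions, and map each bounded compactly supported perturbation to its vector of integrals. Continuous compactly supported perturbations that vanish near $x_0$ have a dense image in the range of this map. The range is finite-dimensional, so finitely many of them span it. Now change the density on a short interval around $x_0$. The integrals change by an arbitrarily small amount. A small combination of the spanning perturbations cancels this change and keeps the density positive.

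(i) Start from an equilibrium $Q$ with normal $F$ and $G$, and let $z=z_t(Q)$. If $c<c^*$ then $L>\beta$. Increase $f(Q)$ while preserving $p$, $\rho(Q,z)$ and $a$. Then $Q$ remains an equilibrium, and by (\ref{eq-bracket}) the slope (\ref{eq-slope}) is negative once $h$ is large. If $c>c^*$ then $L<\beta$. Lower $g(z)$ toward zero while preserving $L$, $\rho(Q,z)$ and $a$. Then $Q$ remains an equilibrium and (\ref{eq-slope}) tends to $-Dph(\beta-L)/L<0$.

(ii) Choose $Q$ and $z>0$ such that the hazard rate of $F$ is lower at $Q+z$ than at $Q$, that is, $\eta(z)<h\int_z^\infty\eta$. Let $G$ be normal with mean zero. As its variance vanishes, $a\to\eta(z)$ and $m\to\int_z^\infty\eta$. Fix a variance for which $a<hm$. For any $t$, the budget
\begin{equation}\label{eq-k}
k=\frac{p(1-\rho)}{1+tp\rho}\in(0,p)
\end{equation}
makes $z=z_t(Q)$. With this budget $\beta-\rho=\beta k/p\to0$ as $t\to\infty$. So we can fix $t$ such that
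$$a+h(\beta-L)=a-hm+h(\beta-\rho)<0.$$
Then $E_t<0$ and $L>\beta$. As $\delta\to0$ we have $c_t(Q)\to1/L-1>0$ and $c_t'(Q)\to E_t/L<0$. Take $\delta$ small and $c=c_t(Q)$. Since $L>\beta$, (\ref{eq-eq}) gives $c<c^*$.

(iii) Choose $z'<z$ such that the hazard rate of $G$ is higher at $z'$ than at $z$. Take a bounded, continuous and positive density $\eta$ on $[0,\infty)$ that is concentrated enough near $z-z'$ that $a/(1-\rho)>g(z)/(1-L)$. Choose $d$ slightly below $(1-L)/m$, so that $c:=(1-L-dm)/L$ is positive and
\begin{equation}\label{eq-neg}
\frac{\big(c+d(1-\rho)\big)\,g(z)}{(1-L)\,a}<d .
\end{equation}
Pick $\tau\in(d,d+c)$ and an integer $t>\tau$. Set $p=\tau/t$, choose $\delta$ so that $D=d/p<t$, and define $k$ by (\ref{eq-k}). Extend $p\eta$ to a bounded, continuous and positive density $f$ on $\RR$. Then $Q=0$ is an equilibrium. Also $c^*<p(t-D)=\tau-d<c$, so $L<\beta$. Inequality (\ref{eq-neg}) says that $Yg(z)/a<Dp$. Increasing $f(0)$ while preserving $p$, $\rho$ and $a$ therefore makes (\ref{eq-slope}) negative.

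\bigskip

\noindent\textbf{An inequality for log-concave densities}

Let $f$ and $g$ be log-concave and fix $Q$ and $z$. In addition to the notation of subsection \ref{subsec-unique}, let $b$ be the right derivative of $\log g$ at $z$, let $b^\pm=\max\{\pm b,0\}$, and put
\begin{equation}\label{eq-notation}
\xi=\frac{\lambda\rho}{a},\qquad n=\frac1\xi-1,\qquad J=\frac{(1-\xi)hL}{\rho},\qquad \Lambda=\lambda-b .
\end{equation}

\begin{lemma}\label{lemma-key}
If $n>1$ then $\Lambda>0$ and
$$J\le b^-+\frac{n+1}{n^2+1}\,(\lambda-b^+).$$
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to log-linear densities.} Let $\psi(y)=G(z-y)/L$ and $j=hL/\rho$, so that $J=(1-\xi)j$. Then
$$\int_0^\infty\eta\psi=\frac hj,\qquad \int_0^\infty\eta\,(-\psi')=\frac{\lambda}{\xi}\cdot\frac hj,$$
and $-\psi'/\psi$ is nondecreasing. By log-concavity, $-\psi'(y)\le\lambda e^{-by}$. Since $-\psi'$ integrates to $1$, the inequality $b\ge\lambda$ would force $\psi=e^{-\lambda y}$ and hence $\xi=1$. So $\Lambda>0$. The function
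$$\psi_*(y)=1-\lambda\int_0^ye^{-bu}du\le\psi(y)$$
therefore reaches zero at a finite point $M$.

Let $w(y)=e^{by}\psi_*(y)$. Then $-w'=\lambda-bw=\Lambda e^{by}$, so $w$ decreases from $1$ to $0$ on $[0,M]$. Let $I(s)=\int_0^Me^{sy}\psi_*(y)dy$. Integration by parts gives $\lambda\int_0^Me^{(s-b)y}dy=1+sI(s)$. So if $y$ has density proportional to $e^{(s-b)y}$ on $[0,M]$, the mean of $w(y)$ is $\lambda/(s+1/I(s))$. This mean decreases strictly from $1$ to $0$ as $s$ ranges over $\RR$. Hence $s+1/I(s)$ is strictly increasing, and there is a unique $s_*$ at which the mean is $\xi$. With $j_*=1/I(s_*)$ we have
\begin{equation}\label{eq-sstar}
s_*+j_*=\lambda/\xi,\qquad \int_0^Me^{(s_*-b)y}dy=\frac1{\xi j_*}.
\end{equation}

We claim that $j\le j_*$. On the range $s<\sup(-\psi'/\psi)$, the integral $\int_0^\infty e^{sy}\psi$ increases continuously from $0$ to $\infty$. Choose $s$ at which it equals $1/j$, and note that $j\le1/I(s)$. The function $\log(\eta(y)/he^{sy})$ is concave and vanishes at $0$. So $(\eta-he^{sy})\psi$ is first nonnegative and then nonpositive, and its integral is zero. Multiplying it by the nondecreasing function $-\psi'/\psi$ makes the integral nonpositive. That is,
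$$\frac\lambda\xi\cdot\frac hj\le h\int_0^\infty e^{sy}(-\psi')\,dy=h\Big(1+\frac sj\Big).$$
Thus $\lambda/\xi\le s+j\le s+1/I(s)$, which gives $s\ge s_*$ and $j\le1/I(s)\le j_*$. It remains to bound $J_*:=(1-\xi)j_*\ge J$.

\emph{Step 2: Comparison with an exponential density.} Let $y(w)$ be the inverse of $w(y)$. At $s=s_*$, the density of $w$ on $[0,1]$ is
$$\gamma(w)=\frac{\xi j_*}{\Lambda}\,e^{(s_*-2b)y(w)} .$$
At $w=1$ this gives $\Lambda\gamma(1)=\xi j_*$. At $w=0$, the identity $\Lambda e^{bM}=\lambda$ and (\ref{eq-sstar}) give
$$\lambda\gamma(0)=\xi j_*e^{(s_*-b)M}=\xi j_*+s_*-b=\lambda/\xi-b-J_*.$$
Therefore
\begin{equation}\label{eq-two}
J_*=n\Lambda\gamma(1)=-b+\lambda\big(n+1-\gamma(0)\big).
\end{equation}
The density $\gamma$ is monotone and has mean $\xi<1/2$, so it is decreasing, and $s_*-2b>0$. Since $y''(w)=-b/(\lambda-bw)^2$, the function $\log\gamma$ is concave if $b\ge0$ and convex if $b\le0$.

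Let $\gamma_0$ be the density on $[0,1]$ proportional to $e^{-Bw}$ with mean $\xi$. Then $B>0$ and $\xi=1/B-1/(e^B-1)$. Its endpoint values are $\gamma_0(1)=1-B\xi$ and $\gamma_0(0)=\gamma_0(1)+B$, so
$$\theta:=n(1-B\xi)=n\gamma_0(1)=n+1-\gamma_0(0).$$
If $b\ge0$ then $\gamma(1)\le\gamma_0(1)$. Otherwise $\{\gamma>\gamma_0\}$ would be an interval containing $1$, and $\gamma$ would have a larger mean than $\gamma_0$. If $b\le0$ then $\gamma(0)\ge\gamma_0(0)$. Otherwise $\{\gamma<\gamma_0\}$ would be an interval containing $0$, with the same contradiction. In both cases (\ref{eq-two}) yields $J_*\le b^-+\theta(\lambda-b^+)$.

\emph{Step 3: $\theta\le(n+1)/(n^2+1)$.} Put $r=B/2$ and $x=1-2\xi=\coth r-1/r\in(0,1)$, so that $n=(1+x)/(1-x)$. The desired inequality is equivalent to
$$r\ge R(x):=\frac{3x+x^3}{1-x^4}.$$
We have $dx/dr=1-x^2-2x/r$. At any $r$ with $R(x)>r$, it follows that
$$\frac{d}{dr}R(x)<R'(x)\Big(1-x^2-\frac{2x}{R(x)}\Big)=\frac{3+3x^2+9x^4+x^6}{3+7x^2+5x^4+x^6}\le1 .$$
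So $R(x)-r$ decreases wherever it is positive. It tends to $0$ as $r\downarrow0$, and hence it is never positive.
\end{proof}

\bigskip

\noindent\textbf{Proof of Lemma \ref{lemma-crossing}}

Fix $Q<Q^*$. We use the notation (\ref{eq-notation}). Symbols without a subscript, including $E=E_t$, are evaluated at $z_t$, and symbols with the subscript $0$ at $z_0$. Thus $\rho=\beta\rho_0$. Put
$$v=\frac L{L_0}\in(0,1),\qquad \pi=\frac mL\in(0,1),\qquad \kappa=\frac{\beta-L}{m}.$$
Note that $m(1+\kappa)=\beta-\rho=\beta k/p>0$.

\medskip
\emph{Step 1: Two monotonicity properties.} As $z$ varies, $G(z)$ is a function $\ell$ of $\rho(Q,z)\in(0,1)$. It lies above the diagonal, tends to $0$ at $0$, and has slope $g(z)/a$. The ratio $a/g(z)=\int\eta(y)\,g(z-y)/g(z)\,dy$ is nondecreasing in $z$, so $\ell$ is concave. Its elasticity is $\xi$, and hence $\xi,\xi_0\in(0,1]$. Let $\ell'=\xi L/\rho$ and $\ell'_0=\xi_0L_0/\rho_0$ be its slopes at $\rho$ and $\rho_0$. Concavity gives
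\begin{align}
&L_0-L\ge\ell_0'(\rho_0-\rho),\quad\text{that is,}\quad 1-v\ge(1-\beta)\xi_0;\label{eq-C1}\\
&L(1-\xi)\le L_0(1-\xi_0);\label{eq-C2}\\
&\beta<\ell(\beta)\le L+\ell'(\beta-\rho).\label{eq-C3}
\end{align}
Here (\ref{eq-C2}) compares the intercepts of the two tangents.

Next, integration by parts gives, at any $z$,
$$U:=\frac{a-hm}{\rho}=h+\frac{\int_0^\infty(\eta'/\eta)(y)\,\eta(y)G(z-y)\,dy}{\int_0^\infty\eta(y)G(z-y)\,dy}.$$
The function $\eta'/\eta$ is nonincreasing. Since $G$ is log-concave, the weights $\eta(y)G(z-y)$ increase with $z$ in the likelihood ratio order. So $U$ is nonincreasing in $z$. Its limit as $z\to\infty$ is $h+\int\eta'=0$, and therefore $U\ge U_0\ge0$. Let
$$\nu=\frac{h(\beta-\rho)}{\rho}=\frac{h(1-\rho_0)}{\rho_0}>0.$$
By (\ref{eq-E}), $E=\xi(U+\nu)$ and $E_0=\xi_0(U_0+\nu)$. Hence
\begin{equation}\label{eq-U}
E\ge\xi\nu>0,\qquad E_0\le\frac{\xi_0}{\xi}E .
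\end{equation}

\emph{Step 2: Proof of (ii).} As $Q\uparrow Q^*$ we have $L_0\to0$. So $z_0$ is eventually below a mode of $g$, and $1/\lambda_0$ is bounded by some $K$. Then $G(z_0-y)\ge L_0(1-\lambda_0y)$, which gives $\rho_0\ge L_0\min_{[0,K]}\eta/(2\lambda_0)$. Also $a_0\le L_0\sup\eta$. Thus $\xi_0\ge\min_{[0,K]}\eta/(2\sup\eta)$, which stays bounded away from zero. By (\ref{eq-C1}) so does $1-v$, while $Dpm\le DL_0\to0$. Hence (\ref{eq-diff}) is eventually positive.

\medskip
\emph{Step 3: Reformulation of (i).} From now on suppose that $c_t(Q)=c_0(Q)$. Then $Dp=(1-v)/m$ by (\ref{eq-diff}), and $Y=1/L_0+Dp$. Define
$$\Omega=E-\frac{h(\beta-L)}{L}=E-h\pi\kappa,\qquad X=\frac{v(E_0-E)}{1-v}.$$
By (\ref{eq-slope}), $c_t'-c_0'=(E-E_0)/L_0+Dp\,\Omega$. So we must prove that
\begin{equation}\label{eq-goal}
X<\Omega/\pi .
\end{equation}
By (\ref{eq-U}) and (\ref{eq-C3}),
$$\Omega\ge\frac hL\big[\ell'(\beta-\rho)-(\beta-L)\big]>0 .$$
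If $\xi_0\le\xi$ then $X\le0$ by (\ref{eq-U}), and we are done. So assume that $\xi<\xi_0$. Then $n>0$ and $J>0$, and by (\ref{eq-C2}),
$$\zeta:=\frac{\xi_0-\xi}{(1-\xi)(1-v)}\in(0,1].$$
Put $\mu=n-(n+1)\pi$. Substituting the definitions, we get
\begin{equation}\label{eq-forms}
\frac E\pi=\frac\lambda\pi+\frac{J\kappa}{n},\qquad \frac\Omega\pi=\frac\lambda\pi-\frac{J\kappa\mu}{n}.
\end{equation}

\emph{Step 4: Constraints.} Since $tk=(1-\beta)/\beta$, we have $tp=(1-\beta)/(m(1+\kappa))$. So $D<t$ says that $(1-v)(1+\kappa)<1-\beta$. By (\ref{eq-C1}), this implies $1+\kappa<1/\xi_0<1/\xi$. Next, (\ref{eq-C3}) says that $\kappa<\ell'(1+\kappa)$, where $\ell'=1/((n+1)(1-\pi))$. These two facts can be written as
\begin{equation}\label{eq-kappa}
\kappa<n,\qquad \kappa\mu<1 .
\end{equation}
On $[z_t,\infty)$ we have $g'\le bg$ almost everywhere. Hence $0<g(z')\le g(z_t)+b\,(G(z')-L)$ for all $z'\ge z_t$. Taking $z'=z_0$ gives the first inequality below, and letting $z'\to\infty$ and using $\beta<1$ gives the second:
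\begin{equation}\label{eq-b}
0<\lambda_0\le\lambda-(1-v)\Lambda=b+v\Lambda,\qquad b^-\kappa\le\lambda/\pi .
\end{equation}

\emph{Step 5: Two bounds on $X$.} From (\ref{eq-U}),
\begin{equation}\label{eq-B1}
X\le\zeta vnE .
\end{equation}
For the second bound, write (\ref{eq-E}) as
$$E=\lambda+\frac h\rho\,\xi(\beta-L),\qquad E_0=\lambda_0+\frac h\rho\big(\xi_0\beta-\ell_0'\rho\big).$$
By (\ref{eq-C1}), $\ell_0'\rho\ge\xi_0L_0-(L_0-L)$. Together with (\ref{eq-b}) this gives
$$E_0-E\le-(1-v)\Lambda+\frac h\rho\big[(\xi_0-\xi)(\beta-L_0)+(1-\xi)(L_0-L)\big].$$
Multiplying by $v/(1-v)$ and using $\beta/L=1+\pi\kappa$, we obtain
\begin{equation}\label{eq-B2}
X\le(1-\zeta)J+\zeta vJ(1+\pi\kappa)-v\Lambda .
\end{equation}

\emph{Step 6: The case $n\le1$.} By (\ref{eq-B1}), $X\le nE$, so it suffices to show that $h\pi\kappa<(1-\pi n)E$. By (\ref{eq-U}),
$$(1-\pi n)E\ge(1-\pi)\xi\nu=h\pi\,\frac{1+\kappa}{1+n}.$$
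This exceeds $h\pi\kappa$, because $\kappa n<n^2\le1$ by (\ref{eq-kappa}).

\medskip
\emph{Step 7: The case $n>1$ and $\kappa\le0$.} Whenever $n>1$, Lemma \ref{lemma-key} gives $\Lambda>0$ and
\begin{equation}\label{eq-eps}
J\le b^-+\epsilon,\qquad\text{where}\quad \epsilon:=\frac{n+1}{n^2+1}(\lambda-b^+)\in(0,\lambda).
\end{equation}
By (\ref{eq-b}) we have $b^-\le v\Lambda$, so $J-v\Lambda\le\epsilon$.

If $\kappa\le0$ then $\Omega\ge E$, and it suffices to show that $X<E/\pi$. When $\zeta v\pi n<1$, this follows from (\ref{eq-B1}). Otherwise $\zeta v\pi\ge1/n$, and (\ref{eq-B2}) and (\ref{eq-forms}) give
$$X\le J-v\Lambda+\zeta v\pi J\kappa\le\epsilon+\frac{J\kappa}{n}<\frac\lambda\pi+\frac{J\kappa}{n}=\frac E\pi .$$

\emph{Step 8: The case $n>1$ and $\kappa>0$.} The right-hand side of (\ref{eq-B2}) is affine in $\zeta$. At $\zeta=0$ it is at most $\epsilon$, and at $\zeta=1$ it equals $v\,(J(1+\pi\kappa)-\Lambda)$. Since $\epsilon>0$ and $0<v<1$,
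$$X\le\max\{\epsilon,\ J(1+\pi\kappa)-\Lambda\}.$$
By (\ref{eq-forms}) and the identity $\pi+\mu/n=1-\pi/n$, it remains to prove that
\begin{equation}\label{eq-last}
\epsilon+\frac{J\kappa\mu}{n}<\frac\lambda\pi\qquad\text{and}\qquad J-\Lambda+J\kappa\Big(1-\frac\pi n\Big)<\frac\lambda\pi .
\end{equation}
In both we use the bound $J\kappa\le\lambda/\pi+\epsilon\kappa$, which follows from (\ref{eq-b}) and (\ref{eq-eps}).

The first inequality in (\ref{eq-last}) is clear if $\mu\le0$. If $\mu>0$ then, since $\kappa\mu<1$,
$$\epsilon+\frac{J\kappa\mu}{n}<\epsilon+\frac\lambda\pi-\frac{n+1}{n}\lambda+\frac\epsilon n=\frac\lambda\pi-\frac{n+1}{n}(\lambda-\epsilon)<\frac\lambda\pi .$$
For the second, (\ref{eq-kappa}) gives
$$\kappa\Big(1-\frac\pi n\Big)=\frac{\kappa\mu}{n(n+1)}+\frac{n\kappa}{n+1}<\frac{1+n^3}{n(n+1)}=\frac{n^2+1}{n}-1 .$$
Also $J-\Lambda\le\epsilon-(\lambda-b^+)$. So the left-hand side of the second inequality is less than
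$$\frac\lambda\pi-\frac\lambda n-(\lambda-b^+)+\frac{n^2+1}{n}\,\epsilon=\frac\lambda\pi-\frac{b^+}{n}\le\frac\lambda\pi .$$
This proves (\ref{eq-last}), and hence (\ref{eq-goal}) holds in all cases.

\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-outcomes}}

Let $Q_t$ be any steady state equilibrium. By the proof of Lemma \ref{lemma-br},
$$L_t(Q_t)=\frac{V}{V+C+Du}<\frac V{V+C}=L_0(Q_0),$$
so $z_t(Q_t)<z_0(Q_0)$.

(i) The two volumes are $k/(1-\rho_t(Q_t))$ and $k/(1-\rho_0(Q_0))$, so we need $\rho_t(Q_t)<\rho_0(Q_0)$. If $Q_t\ge Q_0$ then $\rho_t(Q_t)<\rho_0(Q_t)\le\rho_0(Q_0)$. If $Q_t<Q_0$, the IHR of $F$ gives
$$\rho_t(Q_t)=\rho(Q_t,z_t(Q_t))\le\rho(Q_0,z_t(Q_t))<\rho(Q_0,z_0(Q_0))=\rho_0(Q_0).$$

(ii) If $V>V^*$ then only the benchmark funds qualities in $(Q_0,Q_t)$, and nothing below $Q_0$ is funded under either policy. So the benchmark does not dominate. If $V\le V^*$ then $Q_t\le Q_0$, and we argue as in Proposition 4(ii) of \citet{azrieli2024}. The bars $\bar s_i=Q_i+z_i(Q_i)$ satisfy $\bar s_t<\bar s_0$. The ratio of the density of winners in the benchmark to that under exclusion is zero on $[Q_t,Q_0)$. On $[Q_0,\infty)$ it is proportional to $(1-G(\bar s_0-q))/(1-G(\bar s_t-q))$, which is nondecreasing because $G$ has an IHR. Both densities have mass $k$, so the benchmark dominates.

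\bigskip

\noindent\textbf{Proof of Proposition \ref{prop-reversal}}

In both models the equilibrium is unique by Theorem \ref{thm-unique}. So it suffices to find $Q''<Q'$ with $c_t(Q'')>c_0(Q'')$ and $c_t(Q')<c_0(Q')$, and to take $V=C/c_0(Q')$ and $V'=C/c_0(Q'')$.

\emph{Log-concave quality.} Start with normal $F$ and $G$ and any $k,\delta,t$. Choose $Q'<\hat Q$ close enough to $\hat Q$ that $0<c_t(Q')<c_0(Q')$, and let $\bar z=z_0(Q')$. Choose $Q''<Q'$ close enough to $Q'$ that $c_t(Q'')>0$ and $z_t(Q'')<\bar z$. Since $L_0$ is strictly decreasing, $\rho(Q'',\bar z)<\rho_0(Q'')$.

Now raise the hazard rate of $G$ to the right of $\bar z$, keeping it continuous and nondecreasing, so that $G(\bar z+\varepsilon)>1-\varepsilon$. This does not change $\rho(\cdot,z)$ for $z\le\bar z$, so it does not change $c_t(Q')$, $c_0(Q')$ or $c_t(Q'')$. Since $\rho_z\le\sup\eta$, for small $\varepsilon$ we still have $\rho(Q'',\bar z+\varepsilon)<\rho_0(Q'')$. Hence the new $L_0(Q'')$ exceeds $1-\varepsilon$, and $c_0(Q'')<\varepsilon/(1-\varepsilon)<c_t(Q'')$ for small $\varepsilon$.

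\emph{Log-concave noise.} Let $t=1$, $Q=0$, $z_t=0.505$ and $z_0=0.51$. For a large $N$, let $g(z)$ be proportional to $\exp(-N\,\mathrm{dist}(z,[0,1]))$. Let $\eta$ have a continuous nondecreasing hazard rate that equals $1/5$ on $[0,1/2-1/N]$ and equals $N$ on $[1/2,\infty)$. With the subscript convention of the proof of Lemma \ref{lemma-crossing}, define
$$k=\frac{\rho_0}{\rho}-1,\qquad p=\frac{k}{1-\rho_0},\qquad \delta=\frac{1-L/L_0}{pm}.$$
As $N\to\infty$, the noise becomes uniform on $[0,1]$, and excess quality becomes the minimum of $1/2$ and an exponential variable with rate $1/5$. So at both $z=z_t$ and $z=z_0$,
$$L\to z,\qquad g(z)\to1,\qquad a\to1,\qquad m\to5(1-e^{-1/10})\approx0.47581 .$$
The limits of $k$, $p$ and $\delta$ are approximately $0.171$, $0.177$ and $0.116$, so these parameters are admissible for large $N$. Complete $F$ below $0$ with the hazard rate $\frac15\exp\big(q/(5\log(1/p))\big)$. Then $F$ has an IHR and $1-F(0)=p$.

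By construction $z_t$ and $z_0$ clear the market at $Q=0$, and $c_t(0)=c_0(0)$ by (\ref{eq-diff}). Let $\Omega=E-h(\beta-L)/L$ as before. By (\ref{eq-slope}),
$$L_0\,(c_t'-c_0')=E-E_0+\frac{L_0-L}{m}\,\Omega .$$
In the limit $h=1/5$ and $\beta\approx0.85375$, which gives $E\approx2.1183$, $E_0\approx2.1529$ and $(L_0-L)\Omega/m\approx0.0208$. So the right-hand side is approximately $-0.014$, and $c_t'(0)<c_0'(0)$ for large $N$. Take $Q''$ slightly below $0$ and $Q'$ slightly above $0$.

\end{document}
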